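\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\Ev}{\mathcal{E}^{\mathrm{vis}}}
\newcommand{\Lip}{\operatorname{Lip}_c}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Hardy inequalities for general jump kernels]
{Hardy inequalities on arbitrary open sets\\ for general jump kernels}
\author{Claude}
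\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all translation invariant jump kernels, singular or not, for which
the nonlocal $p$-energy of a test function on an arbitrary open set $G$ is
controlled by the part of the energy that comes from $G\times G$. This happens
exactly when the symbol of the kernel grows along rays at least like a power
greater than one. It is also equivalent to a Hardy inequality whose energy
involves only pairs of points that see each other in $G$. For completely general
kernels, we prove that the property depends only on the energy on the whole
space, up to constants. We apply the results to censored L\'evy processes and to
metric spaces with a Poincar\'e inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $1<p<\infty$, let $X$ be a metric space, and let $J$ be a symmetric measure
on $X\times X$. The subject of this paper is the inequality
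\begin{equation}\label{e.loc}
\int_{X\times X}|u(x)-u(y)|^p\,dJ\le C\int_{G\times G}|u(x)-u(y)|^p\,dJ\,,
\end{equation}
where $G\subset X$ is open and $u$ is a Lipschitz function with compact support
in $G$. We say that $J$ \emph{localizes} if \eqref{e.loc} holds with one constant
for all such $G$ and $u$. In that case every Hardy, Sobolev or Friedrichs
inequality known for the full energy remains true for the energy over $G\times G$,
whatever the boundary of $G$ looks like.

Our starting point is the work of Ihnatsyeva, Lehrb\"ack, Tuominen and
V\"ah\"akangas \cite{ILTV} on the Gagliardo kernel $dJ=|x-y|^{-n-sp}\,dx\,dy$ in
$\R^n$. They asked when the integration in a fractional Hardy inequality can be
restricted to $G\times G$. They gave a sufficient condition in terms of the
visible boundary, and showed that for $sp\le1$ fatness of the boundary is not
enough. For $sp>1$ the Gagliardo kernel localizes. This is implicit in the Hardy
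inequality of Loss and Sloane \cite[Theorem~1.2]{LS}, whose $L^p$ version they
attribute to Frank and Seiringer. Their proof splits the energy into
one-dimensional energies on lines and uses an explicit ground state on each
chord. It therefore needs a kernel with a prescribed form along lines.

The aim here is to find out which kernels localize. Consider first the translation
invariant case $dJ=dx\,d\nu(h)$, $y=x+h$, where $\nu$ is any symmetric measure on
$\R^n\setminus\{0\}$ with $\int\min\{1,|h|^p\}\,d\nu<\infty$. Its \emph{symbol} is
\[
\Psi(\xi)=\int\min\{1,|h\cdot\xi|^p\}\,d\nu(h)\,.
\]
Our first main result, Theorem~\ref{t.main}, says that $J$ localizes if and only
if there are $\alpha>1$ and $C_0$ such that
\begin{equation}\label{e.S}
\Psi(t\xi)\le C_0\,t^\alpha\,\Psi(\xi)\qquad\text{for all }\xi\in\R^n,\ 0<t\le1\,.
\end{equation}
This is in turn equivalent to the validity, on all open sets, of the Hardy
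inequality
\begin{equation}\label{e.hardy}
\int_G|u(x)|^p\,V_G(x)\,dx\le C\iint_{[x,x+h]\subset G}|u(x+h)-u(x)|^p\,dx\,d\nu(h)\,,
\end{equation}
where $V_G(x)=\nu\{h:[x,x+h]\not\subset G\}$ is the rate of the jumps whose
target is not visible from $x$.

No density, isotropy or upper scaling of $\nu$ is assumed. For instance, choose
an arbitrary orthonormal basis $(e_{k,i})_{i=1}^n$ for each $k\in\Z$, and let
\[
\nu=\sum_{k\in\Z}2^{k\alpha}\sum_{i=1}^n
\big(\delta_{2^{-k}e_{k,i}}+\delta_{-2^{-k}e_{k,i}}\big)\,,\qquad 1<\alpha<p\,.
\]
Then $\Psi(\xi)\simeq|\xi|^\alpha$ and \eqref{e.hardy} holds. For generic bases
each line carries at most one jump length, so there is no one-dimensional Hardy
inequality to integrate.

When $p=2$, the two sides of \eqref{e.loc} are the Dirichlet forms of a L\'evy
process killed on leaving $G$ and of the \emph{censored} process, in which the
jumps out of $G$ are suppressed. The censored stable process was introduced by
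Bogdan, Burdzy and Chen \cite{BBC}, who found that in bounded Lipschitz domains
it reaches the boundary precisely when its index exceeds one. We obtain the
following.

\begin{corollary}\label{c.levy}
Let $\psi$ be the characteristic exponent of a symmetric pure jump L\'evy process
in $\R^n$. The Dirichlet forms of the censored and the killed process have the
same domain in every open set if and only if there are $\alpha>1$ and $C$ such
that
\begin{equation}\label{e.psi}
\psi(t\xi)\le C\big(t^\alpha\psi(\xi)+1\big)\qquad\text{for all }\xi\in\R^n,\ 0<t\le1\,.
\end{equation}
If this holds and the L\'evy measure is infinite, then in every bounded open set
the censored process has finite expected lifetime from almost every starting
point.
\end{corollary}

Our second main result, Theorem~\ref{t.general}, concerns arbitrary $J$ and $X$.
It shows that $J$ localizes if and only if the energy of every test function $u$
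with $0\le u\le1$ is controlled by the energy of $e^{2\pi iu}$. No open set
appears in this criterion, and so localization passes from one kernel to every
kernel with a comparable energy on the whole space. The two kernels may be
mutually singular. Here is a typical consequence.

\begin{corollary}\label{c.fat}
Let $0<s<1$ and $sp>1$. Assume that the left-hand side of \eqref{e.loc} is
comparable to the Gagliardo energy $|u|^p_{W^{s,p}(\R^n)}$ for compactly supported
Lipschitz functions on $\R^n$. Then $J$ localizes. If, moreover, $sp<n$ and the
complement of $G\subsetneq\R^n$ is $(s,p)$-uniformly fat, then
\[
\int_G\frac{|u(x)|^p}{\dist(x,\partial G)^{sp}}\,dx
\le C\int_{G\times G}|u(x)-u(y)|^p\,dJ\qquad\text{for all }u\in C_0^\infty(G)\,.
\]
\end{corollary}

Theorem~\ref{t.general} also applies where there are no lines. We use it to prove
that the Gagliardo kernel of a complete doubling space with a $q$-Poincar\'e
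inequality localizes when $sp\ge q$ and $sp>1$, and that this range is sharp.

Hardy inequalities for the energy over $G\times G$ in smooth and Lipschitz domains
go back to Chen and Song \cite{CS} and Dyda \cite{Dyda}. Kernels more general
than a power are treated in \cite{DV,GL,Wagner}, under pointwise assumptions on a
density and for particular classes of sets. Azzam \cite{Azzam} proved that thick
complements have large visible boundary in dimensions below $n-1$; this gives
another route to the Hardy inequality of Corollary~\ref{c.fat} for the Gagliardo
kernel itself. Energies restricted to pairs of points that see each other were
studied by Kassmann and Wagner \cite{KW}. For criteria that compare rough or
singular kernels with the Gagliardo kernel on balls or on $\R^n$, see
\cite{BH,BKS,ChS}. For fractional Hardy inequalities in metric spaces with the
energy taken over balls or over the whole space, see \cite{DLV,EK}. Our theorems
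concern all open sets at once. They do not decide which individual sets satisfy
\eqref{e.loc} when $J$ fails to localize, and we do not pursue best constants.

Section~\ref{s.prelim} fixes the notation and collects two facts about symbols.
In Section~\ref{s.comparison} we show that energies can be compared through their
symbols for every $p$. The main theorems are in Section~\ref{s.main}, and the
necessity of \eqref{e.S} is proved in Section~\ref{s.counter}.
Section~\ref{s.appl} contains the proofs of the corollaries and the result on
metric spaces.

\section{Notation and preliminaries}\label{s.prelim}

\subsection{Jump measures and energies}
The exponent $1<p<\infty$ is fixed. Constants $C,c>0$ may change from line to
line, and $a\simeq b$ means $ca\le b\le Ca$. If $X$ is a separable metric space
and $G\subset X$ is open, then $\Lip(G)$ is the set of real Lipschitz functions on
$X$ with compact support in $G$.

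Given a symmetric $\sigma$-finite Borel measure $J$ on $X\times X$, we write
\[
\E(u;S)=\int_S|u(x)-u(y)|^p\,dJ\,,\qquad \E(u)=\E(u;X\times X)\,,\qquad
\E_G(u)=\E(u;G\times G)\,.
\]
We call $J$ a \emph{jump measure} if $\E(u)<\infty$ for all $u\in\Lip(X)$. When
$0\le u\le1$, we split the energy into the jumps that go directly between the
values $0$ and $1$ and the rest:
\begin{equation}\label{e.split}
\E(u)=\D(u)+\Rm(u)\,,\qquad \D(u)=J\big\{(x,y):|u(x)-u(y)|=1\big\}\,.
\end{equation}

If \eqref{e.loc} holds on $\Lip(G)$, then it holds for every nonnegative
$u\in\Lip(X)$ that vanishes outside $G$. Indeed, one applies it to
$(u-\varepsilon)_+$ and uses dominated convergence.

\subsection{L\'evy measures}
By a \emph{L\'evy measure} we mean a symmetric Borel measure $\nu$ on
$\R^n\setminus\{0\}$ with $\int\min\{1,|h|^p\}\,d\nu<\infty$. Its symbol $\Psi$ is
continuous and nondecreasing along rays. We write $\Delta_hu(x)=u(x+h)-u(x)$, so
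that the associated energy is
\[
\E(u)=\int\|\Delta_hu\|_p^p\,d\nu(h)\,.
\]
It is finite for $u\in\Lip(\R^n)$, since $\|\Delta_hu\|_p\le C_u\min\{1,|h|\}$. We
denote the double integral in \eqref{e.hardy} by $\Ev_G(u)$. The weight $V_G$ is
bounded on compact subsets of $G$. The mollifications $u_\varepsilon$ of
$u\in\Lip(G)$ satisfy $\E(u-u_\varepsilon)\to0$ by dominated convergence. Hence
$\Lip(G)$ and $C_0^\infty(G)$ are interchangeable in all our inequalities for
L\'evy measures.

We say that $\nu$ is \emph{superlinear} if \eqref{e.S} holds for some $\alpha>1$.
We say that it is \emph{superlinear at infinity} if, for some $\alpha>1$,
\begin{equation}\label{e.S1}
\Psi(t\xi)\le C_0\big(t^\alpha\Psi(\xi)+1\big)\qquad\text{for all }\xi\in\R^n,\ 0<t\le1\,.
\end{equation}
The next two lemmas are needed only for Corollary~\ref{c.levy} and for the
dependence of the constants when $p=2$.

\begin{lemma}\label{l.finite}
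If $\nu$ is superlinear at infinity, then $\nu=\nu_0+\nu_1$, where $\nu_0$ is a
superlinear L\'evy measure and $\nu_1$ is a finite one.
\end{lemma}

\begin{proof}
The vectors $\xi$ with $\nu\{h:h\cdot\xi\ne0\}<\infty$ form a subspace. Let $W$ be
its orthogonal complement. Then $\nu(\R^n\setminus W)<\infty$. Let $\nu_0$ be the
restriction of $\nu$ to $W\cap B(0,1)$, so that $\nu_1=\nu-\nu_0$ is finite. The
symbol $\Psi_0$ of $\nu_0$ differs from $\Psi$ by a bounded function, and thus
satisfies \eqref{e.S1} with some constant $C_1$. It depends only on the projection
of $\xi$ to $W$, so we may assume that $\xi\in W$.

For unit vectors $\xi\in W$ we have $\Psi_0(r\xi)\uparrow\infty$ as $r\to\infty$,
uniformly by Dini's theorem. Fix $1<\beta<\min\{\alpha,p\}$ and $t_0\in(0,1)$ with
$2C_1t_0^\alpha\le t_0^\beta$. Choose $R\ge1$ so that $\Psi_0(\xi)\ge t_0^{-\alpha}$
when $|\xi|\ge R$. Then
\[
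\Psi_0(t_0\xi)\le t_0^\beta\Psi_0(\xi)\quad\text{if }|\xi|\ge R\,,\qquad
\Psi_0(t\xi)\le R^pt^p\Psi_0(\xi)\quad\text{if }|\xi|\le R\,,\ 0<t\le1\,.
\]
The second estimate holds because $|h\cdot\xi|\le R$ for $\nu_0$-almost every $h$.
Given $\xi$ and $t$, iterate the first estimate until either $|t_0^k\xi|<R$ or
$t_0^{k+1}<t$. Finish with the second estimate or with monotonicity, respectively.
This gives $\Psi_0(t\xi)\le Ct^\beta\Psi_0(\xi)$.
\end{proof}

\begin{lemma}\label{l.psi}
Let $p=2$ and $\psi(\xi)=\int(1-\cos h\cdot\xi)\,d\nu(h)$. If \eqref{e.S} holds,
then $\psi\simeq\Psi$, with constants depending only on $\alpha$ and $C_0$.
Moreover, \eqref{e.psi} holds for some $\alpha>1$ if and only if $\nu$ is
superlinear at infinity.
\end{lemma}

\begin{proof}
We always have $\psi\le2\Psi$. Under \eqref{e.S}, choose $L\ge1$ with
$C_0L^{-\alpha}\le1/2$. Then
\[
2\Psi(\xi)\le\Psi(L\xi)\le L^2\int_{|h\cdot\xi|\le1}|h\cdot\xi|^2\,d\nu+\Psi(\xi)
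\le3L^2\psi(\xi)+\Psi(\xi)\,,
\]
which proves the first claim. Together with Lemma~\ref{l.finite}, it shows that
\eqref{e.S1} implies $\Psi\le C(\psi+1)$, and hence \eqref{e.psi}. The converse
follows from $\Psi(\xi)\simeq\int_0^1\psi(r\xi)\,dr$, which holds since
$1-\tau^{-1}\sin\tau\simeq\min\{1,\tau^2\}$.
\end{proof}

\section{Comparison results}\label{s.comparison}

For $p=2$, energies are compared through their symbols by Plancherel's theorem.
The following theorem is a substitute that works for every $p$.

\begin{theorem}\label{t.compare}
Let $\nu$ be a L\'evy measure that satisfies \eqref{e.S} for some $\alpha>0$. Let
$\nu'$ be a L\'evy measure with energy $\E'$ and symbol $\Psi'\le M\Psi$. Then
\[
\E'(v)\le CM\,\E(v)\qquad\text{for all }v\in\Lip(\R^n)\,,
\]
where $C=C(n,p,\alpha,C_0)$. For $p=2$ the constant does not depend on $n$.
\end{theorem}

The proof rests on writing the $L^p$ modulus of continuity of $v$, up to
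constants, as a sum of functions of one linear variable each. For $n=1$ this is
the familiar decomposition of a concave function into the functions
$\min\{a,bt\}$, see \cite{BK}. In higher dimensions the directions in which $v$
varies most can change from scale to scale, and each direction must be counted
only a bounded number of times. The first lemma takes care of this.

\subsection{Chains of norms}

\begin{lemma}\label{l.chain}
Let $q_0\le q_1\le\dotsb$ be a finite or infinite sequence of norms on a real
vector space of dimension $n$. There are sets $\Xi_k$, each consisting of at most
$n$ linear functionals, such that for all $k$ and $h$
\[
\sum_{j\le k}\sum_{\xi\in\Xi_j}|\xi(h)|\le A_n\,q_k(h)\qquad\text{and}\qquad
q_k(h)\le A_n\max_{j\le k}\max_{\xi\in\Xi_j}|\xi(h)|\,.
\]
Here $A_0=0$ and $A_n=3A_{n-1}+3$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $k_0=0$. Let $k_{i+1}$
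be the first index $k>k_i$ such that $q_k(h)>2q_{k_i}(h)$ for all $h\ne0$, and stop
if there is none. This divides the indices into blocks $I_i$ with first elements
$k_i$. The last block may be infinite.

Fix a block $I_i$. For $k\in I_i$, the sets $\{e:q_{k_i}(e)=1,\ q_k(e)\le2\}$ are
nonempty, compact and decreasing. Let $e$ be a common point. By the Hahn--Banach
theorem there is a functional $\eta$ with $\eta(e)=1$ and $|\eta|\le q_{k_i}$.
Consider the quotient norms $\bar q_k(h)=\min_{t\in\R}q_k(h-te)$, $k\in I_i$. If $t$
attains the minimum, then $|t|\le|\eta(h)|+|\eta(h-te)|\le|\eta(h)|+\bar q_k(h)$.
Therefore
\[
\max\{|\eta(h)|,\bar q_k(h)\}\le q_k(h)\le\bar q_k(h)+2|t|\le3\bar q_k(h)+2|\eta(h)|\,.
\]
Apply the induction hypothesis to $(\bar q_k)_{k\in I_i}$, pull the functionals
back from the quotient, and add $\eta$ to the set with index $k_i$. This defines
$\Xi_k$ for $k\in I_i$. The second inequality of the lemma holds with the constant
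$3A_{n-1}+2$, and
\[
\sum_{k_i\le j\le k}\sum_{\xi\in\Xi_j}|\xi(h)|\le(A_{n-1}+1)\,q_k(h)\,,\qquad k\in I_i\,.
\]
For the same reason, an earlier block $I_l$, $l<i$, contributes at most
\[
(A_{n-1}+1)\,q_{k_{l+1}}(h)\le(A_{n-1}+1)\,2^{l+1-i}q_k(h)\,.
\]
Summing over $l$ gives the first inequality.
\end{proof}

\subsection{Moduli of continuity}

\begin{lemma}\label{l.modulus}
Let $\omega\colon\R^n\to[0,2]$ be continuous and subadditive, with $\omega(0)=0$.
Assume that $\omega(th)\le\omega(h)$ for $|t|\le1$ and that $\{\omega\le1\}$ is
bounded. Then there are finite sets $\Xi_k\subset\R^n$ such that
\begin{equation}\label{e.rep}
\omega(h)^p\simeq\sum_{k=0}^\infty\sum_{\xi\in\Xi_k}\min\{2^{-k},|h\cdot\xi|\}^p
\qquad\text{for all }h\in\R^n,
\end{equation}
with constants depending only on $n$ and $p$.
\end{lemma}

\begin{proof}
For $k\ge0$, let $K_k$ be the convex hull of $\{\omega\le2^{-k}\}$. It is a compact
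symmetric neighborhood of the origin, so there is a norm $q_k$ with
$K_k=\{q_k\le2^{-k}\}$. Subadditivity gives $2K_{k+1}\subset K_k$, that is,
$q_k\le q_{k+1}$. By Carath\'eodory's theorem,
\begin{equation}\label{e.car}
\omega\le(n+1)2^{-k}\quad\text{on }K_k\,.
\end{equation}
Take the sets $\Xi_k$ from Lemma~\ref{l.chain}, and denote the right-hand side of
\eqref{e.rep} by $S(h)$. Let $h\ne0$. Then $\omega(h)>0$, since otherwise $\omega$
would vanish on a line.

If $\omega(h)>1$, then $S(h)\le2n\le2n\,\omega(h)^p$. Otherwise choose $k\ge0$ with
$2^{-k-1}<\omega(h)\le2^{-k}$. Then $q_k(h)\le2^{-k}$, and
\[
S(h)\le\big(A_nq_k(h)\big)^p+n\sum_{j>k}2^{-jp}\le C\omega(h)^p\,.
\]

For the reverse bound, let $k\ge0$ be the least integer with
$(n+1)2^{-k}<\omega(h)$. Since $\omega\le2$, we have $k\ge1$, and so
$\omega(h)\le2(n+1)2^{-k}$. By \eqref{e.car}, $q_k(h)>2^{-k}$. Hence
$|h\cdot\xi|\ge2^{-k}/A_n$ for some $j\le k$ and $\xi\in\Xi_j$. This single term
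gives $S(h)\ge(2^{-k}/A_n)^p\ge c\,\omega(h)^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.compare}]
We may assume that $\|v\|_p=1$. Put
\[
N(h)=\|\Delta_hv\|_p\,,\qquad\omega(h)=\sup_{|t|\le1}N(th)\,.
\]
Both functions are even, subadditive and at most $\min\{2,C_v|h|\}$, and
$N(h)=2^{1/p}$ for large $|h|$. Thus Lemma~\ref{l.modulus} applies to $\omega$.
Integrating \eqref{e.rep}, we get for every $L>0$
\[
\int\omega(Lh)^p\,d\nu(h)\simeq\sum_{k=0}^\infty\sum_{\xi\in\Xi_k}2^{-kp}\,\Psi(L2^k\xi)\,,
\]
and likewise for $\nu'$. In particular,
$\E'(v)\le\int\omega^p\,d\nu'\le CM\int\omega^p\,d\nu$.

It remains to bound the last integral, which is finite. By \eqref{e.S} and the
formula above, we can fix $L=L(n,p,\alpha,C_0)$ so large that
$2\|\omega\|_{L^p(\nu)}\le\|\omega(L\,\cdot)\|_{L^p(\nu)}$. Splitting
$t\in[0,L]$ into its integer and fractional parts shows that
$\omega(Lh)\le LN(h)+\omega(h)$. Consequently
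$\|\omega\|_{L^p(\nu)}\le L\|N\|_{L^p(\nu)}=L\,\E(v)^{1/p}$, as required.

For $p=2$ we have $\psi'\le2M\Psi\le CM\psi$ by the first part of
Lemma~\ref{l.psi}, whose proof uses only $\alpha>0$. Plancherel's theorem then
gives the claim with a constant independent of $n$.
\end{proof}

\subsection{Oscillation along segments}
The next estimate is where $\alpha>1$ enters. For the Gagliardo kernel on the line
it is the reverse oscillation inequality of Mironescu and Van Schaftingen
\cite{MV}. We write $\osc_Iv=\max_Iv-\min_Iv$.

\begin{proposition}\label{p.osc}
If $\nu$ is superlinear, then
\[
\iint\Big(\osc_{[x,x+h]}v\Big)^p\,dx\,d\nu(h)\le C\,\E(v)\qquad\text{for all }v\in\Lip(\R^n)\,.
\]
\end{proposition}

\begin{proof}
By continuity and the binary expansion of $t\in[0,1]$,
\[
|v(x+th)-v(x)|\le\sum_{j=1}^\infty\max_{0\le i<2^j}\big|\Delta_{2^{-j}h}v(x+i2^{-j}h)\big|\,.
\]
The $p$th power of the $j$th maximum has integral at most
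$2^j\int\|\Delta_{2^{-j}h}v\|_p^p\,d\nu(h)$ with respect to $dx\,d\nu$. The image of
$\nu$ under $h\mapsto2^{-j}h$ has the symbol
$\Psi(2^{-j}\xi)\le C_02^{-j\alpha}\Psi(\xi)$. By Theorem~\ref{t.compare}, the
integral is therefore at most $C2^{j(1-\alpha)}\E(v)$. Minkowski's inequality
completes the proof.
\end{proof}

\section{Main theorems}\label{s.main}

The first theorem classifies the translation invariant kernels. By a \emph{slab}
we mean the open set between two parallel hyperplanes.

\begin{theorem}\label{t.main}
Let $1<p<\infty$ and let $\nu$ be a L\'evy measure on $\R^n$. The following
conditions are equivalent.
\begin{itemize}
\item[(1)] The measure $\nu$ is superlinear.
\item[(2)] There is $C$ such that $\int_G|u|^pV_G\,dx\le C\,\Ev_G(u)$ for all open
sets $G$ and all $u\in C_0^\infty(G)$.
\item[(3)] There is $C$ such that $\E(u)\le C\,\Ev_G(u)$ for all open sets $G$ and
all $u\in C_0^\infty(G)$.
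\item[(4)] For each open set $G$ there is $C_G$ such that $\E(u)\le C_G\,\E_G(u)$
for all $u\in C_0^\infty(G)$.
\item[(5)] There is $C$ such that $\E(u)\le C\,\E_G(u)$ for all slabs $G$ and all
$u\in C_0^\infty(G)$.
\end{itemize}
The constants in \textup{(2)} and \textup{(3)} depend only on $n$, $p$ and the
constants in \eqref{e.S}. For $p=2$ they do not depend on $n$.
\end{theorem}

Localization follows from (3) and implies (4), so it is also equivalent to these
conditions. In the second theorem nothing is assumed about the structure of $J$.
For $u\ge0$, let
\[
T(u)=\{(x,y):u(x)\le2u(y)\text{ and }u(y)\le2u(x)\}\,.
\]

\begin{theorem}\label{t.general}
Let $1<p<\infty$ and let $J$ be a jump measure on a separable metric space $X$.
The following conditions are quantitatively equivalent.
\begin{itemize}
\item[(1)] The measure $J$ localizes.
\item[(2)] $\D(u)\le C\,\Rm(u)$ for all $u\in\Lip(X)$ with $0\le u\le1$.
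\item[(3)] $\E(u)\le C\,\E(u;T(u))$ for all $u\in\Lip(X)$ with $u\ge0$.
\item[(4)] $\E(u)\le C\,\E(e^{2\pi iu})$ for all $u\in\Lip(X)$ with $0\le u\le1$.
\end{itemize}
If $J$ localizes and $J'$ is a jump measure whose energy satisfies $\E'\simeq\E$ on
$\Lip(X)$, then $J'$ localizes, and $\E'_G\simeq\E_G$ on $\Lip(G)$ uniformly over
all open sets $G$.
\end{theorem}

Both proofs use a variant of Maz'ya's truncation method \cite{Mazya}, with thin
slices in place of dyadic ones. A jump across which $u$ changes by a large factor
passes completely through most of the thin slices that it meets. Such a jump
therefore contributes little to the remainders $\Rm$ of the slices, and its
contribution can be absorbed. The following lemma makes this precise.

\begin{lemma}\label{l.slice}
Let $J$ be a jump measure, let $0\le u\in\Lip(X)$, and let $0<\delta\le1/3$. Put
\[
v_t=\min\Big\{1,\frac{(u-t)_+}{\delta t}\Big\}\quad(t>0)\,,\qquad
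M(x,y)=\max\{u(x),u(y)\}\,.
\]
Then, for every Borel set $S\subset X\times X$,
\[
\int_0^\infty\Rm(v_t)\,t^{p-1}\,dt\le2\delta\int_{S^c}M^p\,dJ+2\delta^{1-p}\,\E(u;S)\,.
\]
\end{lemma}

\begin{proof}
Fix $(x,y)$, and let $I$ be the set of $t$ for which $0<|v_t(x)-v_t(y)|<1$. If
$t\in I$, then one of $v_t(x)$ and $v_t(y)$ lies in $(0,1)$. Thus
$a/(1+\delta)<t<a$ for $a=u(x)$ or for $a=u(y)$. It follows that
$\int_Idt/t\le2\delta$, and that on $I$
\[
t\,|v_t(x)-v_t(y)|\le\min\big\{M(x,y),\ \delta^{-1}|u(x)-u(y)|\big\}\,.
\]
Use the first bound on $S^c$ and the second on $S$, and apply Tonelli's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
(1)$\Rightarrow$(2). We work with $u\in\Lip(G)$, and may assume that $u\ge0$, since
$\Ev_G(|u|)\le\Ev_G(u)$. Let $S=\{(x,y):[x,y]\subset G\}$, which is a symmetric
open set. In the notation of Lemma~\ref{l.slice}, put $F=\int_{S^c}M^p\,dJ$. Then
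\[
\int_Gu^pV_G\,dx\le F\le2\int_Gu^pV_G\,dx<\infty\,.
\]
We fold each slice in the middle by setting $w_t=\min\{v_t,1-v_t\}\in\Lip(\R^n)$.
Folding is a contraction that identifies the values $0$ and $1$, and so
$\E(w_t)\le\Rm(v_t)$.

Let $(x,y)\notin S$ and $0<t<\frac34M(x,y)$. The segment $[x,y]$ contains a zero of
$u$, where $v_t=0$. It also has an endpoint where $u>(1+\delta)t$, and there
$v_t=1$. By continuity, $w_t$ takes both values $0$ and $1/2$ on the segment. Hence
\[
\int_0^\infty\Big(\osc_{[x,y]}w_t\Big)^pt^{p-1}\,dt\ge\frac1p\Big(\frac38\Big)^pM(x,y)^p\,.
\]
Integrate over $S^c$, and apply Proposition~\ref{p.osc} to $w_t$ and then
Lemma~\ref{l.slice}. We obtain
\[
F\le C\int_0^\infty\E(w_t)\,t^{p-1}\,dt\le2C\delta F+2C\delta^{1-p}\,\Ev_G(u)\,,
\]
where $C$ does not depend on $\delta$. Choosing $\delta\le1/(4C)$ proves (2), with
the stated dependence of the constant.

(2)$\Rightarrow$(3). With $S$ as above, symmetry gives
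$\E(u;S^c)\le2^p\int_G|u|^pV_G\,dx$.

Clearly (3) implies (4) and (5). The implications (4)$\Rightarrow$(1) and
(5)$\Rightarrow$(1) are Theorem~\ref{t.counter} and Proposition~\ref{p.slab}
below, with $m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.general}]
(1)$\Rightarrow$(2). Take $G=\{u>0\}$. Since $|u(x)-u(y)|<1$ on $G\times G$, we have
$\D(u)\le\E(u)\le C\,\E_G(u)\le C\,\Rm(u)$.

(2)$\Rightarrow$(3). We use Lemma~\ref{l.slice} with $S=T(u)$, and again put
$F=\int_{S^c}M^p\,dJ$. On $S^c$ the smaller of $u(x)$ and $u(y)$ is less than
$M/2$. Thus $\E(u;S^c)\le F\le2^p\E(u)<\infty$. Moreover, on $S^c$ we have
$|v_t(x)-v_t(y)|=1$ for $M/2<t<3M/4$. Therefore
\[
F\le C\int_0^\infty\D(v_t)\,t^{p-1}\,dt\le C\int_0^\infty\Rm(v_t)\,t^{p-1}\,dt
\le2C\delta F+2C\delta^{1-p}\,\E(u;T(u))\,.
\]
The constant does not depend on $\delta$, and a small $\delta$ gives (3).

(3)$\Rightarrow$(1). Let $u\in\Lip(G)$. A pair in $T(u_\pm)$ on which $u_\pm$ takes
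two different values lies in $G\times G$. Hence
$\E(u_\pm)\le C\,\E_G(u_\pm)\le C\,\E_G(u)$.

(3)$\Rightarrow$(4). If $0\le u\le1$, then $|u(x)-u(y)|\le1/2$ on $T(u)$. On this
set, therefore, $4|u(x)-u(y)|\le|e^{2\pi iu(x)}-e^{2\pi iu(y)}|$.

(4)$\Rightarrow$(2). This follows from $\E(e^{2\pi iu})\le(2\pi)^p\,\Rm(u)$.

Finally, the real and imaginary parts of $e^{2\pi iu}-1$ belong to $\Lip(X)$.
Condition (4) therefore passes from $J$ to $J'$, and then
$\E'_G\simeq\E'\simeq\E\simeq\E_G$ on $\Lip(G)$.
\end{proof}

\section{Counterexamples}\label{s.counter}

We now show that the condition on the symbol cannot be weakened. In order to cover
Corollary~\ref{c.levy} at the same time, we let $m\in\{0,1\}$ and consider the
inequality
\begin{equation}\label{e.locm}
\E(u)\le C\big(\E_G(u)+m\|u\|_p^p\big)\,,\qquad u\in\Lip(G)\,.
\end{equation}

\begin{theorem}\label{t.counter}
Let $\nu$ be a L\'evy measure which is not superlinear, if $m=0$, or not
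superlinear at infinity, if $m=1$. Then there is a disjoint union $G$ of open
rectangular boxes for which \eqref{e.locm} fails with every constant $C$.
\end{theorem}

\subsection{Slabs}

\begin{proposition}\label{p.slab}
Assume that \eqref{e.locm} holds with one constant for all slabs. Then there are
$\alpha>1$ and $C_0$ such that $\Psi(t\xi)\le C_0(t^\alpha\Psi(\xi)+m)$ for all
$\xi\in\R^n$ and $0<t\le1$.
\end{proposition}

\begin{proof}
Fix $\xi\ne0$ and $\lambda\ge4$. Let $I=(0,\lambda)$, $G=\{x:x\cdot\xi\in I\}$, and
\[
f(\tau)=\min\{1,\dist(\tau,\R\setminus I)\}\,.
\]
Denote by $x'$ the orthogonal projection of $x$ to $\xi^\perp$. Choose a
nonnegative $\eta\in\Lip(\xi^\perp)$ with $\|\eta\|_p^p=|\xi|$; for $n=1$ this is
just a constant. We test \eqref{e.locm} with
\[
u_R(x)=f(x\cdot\xi)\,\eta_R(x')\,,\qquad\eta_R(x')=R^{-(n-1)/p}\eta(x'/R)\,,
\]
which is allowed by the truncation argument in Section~\ref{s.prelim}. The
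function $\Delta_hu_R(x)$ differs from $\eta_R(x')\Delta_{h\cdot\xi}f(x\cdot\xi)$ by
a term whose $L^p$ norm is $O(\min\{1,|h|/R\})$. This error tends to zero in
$L^p(\nu)$ as $R\to\infty$.

If $\tau,\tau+r\in I$ and $\Delta_rf(\tau)\ne0$, then one of the two points lies
within distance $1$ of an endpoint of $I$. Thus the integral of $|\Delta_rf|^p$
over $I\cap(I-r)$ is at most $4\min\{1,|r|^p\}$. Letting $R\to\infty$, we obtain
\begin{equation}\label{e.oned}
\int\|\Delta_{h\cdot\xi}f\|_{L^p(\R)}^p\,d\nu(h)\le C\big(4\Psi(\xi)+m\lambda\big)\,.
\end{equation}

For $0<r\le2$ we have $\Delta_rf\ge r/4$ on $(0,1/2)$. For $r\ge2$ we have
$\Delta_rf=1$ on an interval of length
$\min\{r-1,\lambda-2\}\ge\frac12\min\{r,\lambda\}$. Since $p>1$, it follows that
\[
\|\Delta_rf\|_{L^p(\R)}^p\ge c\min\{|r|^p,|r|,\lambda\}
\ge c\int_1^\lambda\min\{1,|r/\rho|^p\}\,d\rho\,,\qquad r\in\R\,.
\]
Together with \eqref{e.oned}, this gives a constant $A\ge3$ such that
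\[
\int_1^\lambda\Psi(\xi/\rho)\,d\rho\le A\big(\Psi(\xi)+m\lambda\big)
\qquad\text{for all }\xi\in\R^n,\ \lambda\ge1\,.
\]
The case $\lambda<4$ holds by monotonicity.

Fix $\xi$ and put $g(\rho)=\Psi(\xi/\rho)$, a continuous nonincreasing function.
The last inequality, applied to $\xi/a$ with $\lambda=b/a$, reads
\[
H(a):=\int_a^bg(\rho)\,d\rho\le A\big(a\,g(a)+mb\big)\,,\qquad 0<a\le b\,.
\]
Let $b\ge2$ and suppose that $g(b)>4Am$. For $1\le a\le b/2$ we then have
$Amb\le b\,g(b)/4\le H(a)/2$, and so $H(a)\le2Aa\,g(a)=-2AaH'(a)$. Thus
$a^\varepsilon H(a)$ is nonincreasing on $[1,b/2]$ for $\varepsilon=1/(2A)$, and
\[
(b/2)\,g(b)\le H(b/2)\le(b/2)^{-\varepsilon}H(1)\le2A\,(b/2)^{-\varepsilon}g(1)\,.
\]
In all cases, $g(b)\le C_0(b^{-1-\varepsilon}g(1)+m)$ for $b\ge1$. This is the claim
with $\alpha=1+\varepsilon$.
\end{proof}

\subsection{The construction of $G$}

\begin{proof}[Proof of Theorem~\ref{t.counter}]
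By Proposition~\ref{p.slab}, there are slabs $G_k$ and functions
$u_k\in\Lip(G_k)$ with
\[
\E(u_k)=1\,,\qquad\E_{G_k}(u_k)+m\|u_k\|_p^p\le1/k\,.
\]
We may shrink $G_k$ to a bounded box containing the support of $u_k$. Choose
$R_k\ge1$ with $2\|u_k\|_p^p\,\nu\{|h|\ge R_k\}\le1/k$. Translate the pairs
$(G_k,u_k)$ one after another so that $\dist(G_j,G_k)\ge\max\{R_j,R_k\}$ for
$j\ne k$, and let $G=\bigcup_kG_k$. Then $\E_G(u_k)+m\|u_k\|_p^p\le2/k$, whereas
$\E(u_k)=1$.
\end{proof}

\begin{remark}
For kernels that do not localize, the energy on the whole space does not determine
$\E_G$. Let $n=2$ and $0<sp<1$, and let $\nu$ be the measure $|t|^{-1-sp}\,dt$ on
each coordinate axis. By Theorem~\ref{t.compare}, its energy is comparable to the
Gagliardo energy. Let $Q=(0,1)^2$, $G=Q\cup(2,3)^2$, and
$u_k=\min\{1,(k\dist(\cdot,Q^c)-1)_+\}$. No jump of $\nu$ connects the two squares,
and so $\E_G(u_k)\le Ck^{sp-1}\to0$. The Gagliardo energy of $u_k$ over $G\times G$
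stays bounded away from zero.
\end{remark}

\section{Applications}\label{s.appl}

\subsection{Uniformly fat complements}
For $sp<n$, a closed set $E\subset\R^n$ is $(s,p)$-uniformly fat if the Riesz
$(s,p)$-capacity of $E\cap B(x,r)$ is at least $cr^{n-sp}$ for all $x\in E$ and
$r>0$. If $n\ge2$ and $G^c$ has this property, then by \cite[Section~6.1]{ILTV}
\begin{equation}\label{e.global}
\int_G\frac{|u(x)|^p}{\dist(x,\partial G)^{sp}}\,dx\le C|u|^p_{W^{s,p}(\R^n)}\,,
\qquad u\in C_0^\infty(G)\,.
\end{equation}

\begin{proof}[Proof of Corollary~\ref{c.fat}]
The measure $|h|^{-n-sp}\,dh$ has the symbol $c|\xi|^{sp}$, so the Gagliardo kernel
localizes by Theorem~\ref{t.main}. By Theorem~\ref{t.general}, $J$ localizes as
well, and $|u|^p_{W^{s,p}(\R^n)}\le C\,\E_G(u)$ for $u\in\Lip(G)$. It remains to
apply \eqref{e.global}.
\end{proof}

\subsection{Censored L\'evy processes}
Let $p=2$. The forms $\frac12\E$ and $\frac12\E_G$ on $C_0^\infty(G)$ are closable
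in $L^2(G)$ by Fatou's lemma. The closure of the first is the Dirichlet form of the
killed process. As in \cite{BBC}, the censored process is the Hunt process
associated with the closure of the second.

\begin{proof}[Proof of Corollary~\ref{c.levy}]
Since $\E_G\le\E$, the open mapping theorem shows that the two domains coincide if
and only if \eqref{e.locm} holds with $m=1$ and some constant depending on $G$. If
this is so for every $G$, then \eqref{e.psi} follows from Theorem~\ref{t.counter}
and Lemma~\ref{l.psi}.

Conversely, assume \eqref{e.psi}. By Lemmas~\ref{l.psi} and~\ref{l.finite} we can
write $\nu=\nu_0+\nu_1$, with $\nu_0$ superlinear and $\nu_1$ finite. Let $\E^0$ be
the energy of $\nu_0$. Theorem~\ref{t.main} gives $\E^0(u)\le C\,\E_G(u)$, and hence
\[
\E(u)\le C\,\E_G(u)+4\nu_1(\R^n)\|u\|_2^2\,,\qquad u\in C_0^\infty(G)\,.
\]

Suppose in addition that $\nu$ is infinite and $G$ is bounded. Then
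$\nu_0\{|h|\ge\varepsilon\}>0$ for some $\varepsilon>0$. If $k$ is an integer with
$k\varepsilon>\diam(G)$, then $\|u\|_2\le\|\Delta_{kh}u\|_2\le k\|\Delta_hu\|_2$ for
$|h|\ge\varepsilon$. Thus $\|u\|_2^2\le C\,\E^0(u)\le C\,\E_G(u)$, and the censored
semigroup $P_t$ decays exponentially in $L^2(G)$. The lifetime $\zeta$ therefore
satisfies
\[
\int_G\mathbb{E}_x\zeta\,dx=\int_0^\infty\langle P_t1,1\rangle\,dt<\infty\,.\qedhere
\]
\end{proof}

\subsection{Metric spaces}
Let $(X,d)$ be a complete metric space with a doubling Borel measure $\mu$ that is
positive and finite on balls. For $0<s<1$, the Gagliardo kernel of $X$ is
\begin{equation}\label{e.metric}
dJ=\frac{d\mu(x)\,d\mu(y)}{d(x,y)^{sp}\big[\mu(B(x,d(x,y)))+\mu(B(y,d(x,y)))\big]}\,,
\qquad x\ne y\,.
\end{equation}
Let $1\le q<\infty$. We say that $X$ supports a \emph{$q$-Poincar\'e inequality} if
there are $C$ and $\sigma\ge1$ such that
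\begin{equation}\label{e.PI}
\int_B|f-f_B|^q\,d\mu\le CR^q\int_{\sigma B}(\lip f)^q\,d\mu
\end{equation}
for all balls $B$ of radius $R$ and all Lipschitz functions $f$. Here $f_B$ is the
mean of $f$ over $B$, and $\lip f(x)=\limsup_{y\to x}|f(y)-f(x)|/d(x,y)$. By
\cite[Theorem~5.1]{HK}, this is equivalent to the usual $(1,q)$-Poincar\'e
inequality.

\begin{theorem}\label{t.metric}
Assume that $X$ supports a $q$-Poincar\'e inequality. If $sp\ge q$ and $sp>1$, then
the kernel \eqref{e.metric} localizes.
\end{theorem}

In particular, the kernel localizes for $sp>1$ on Carnot groups and on complete
manifolds with nonnegative Ricci curvature.

\begin{proof}
Keith and Zhong \cite{KZ} proved that, in a complete doubling space, a
$q$-Poincar\'e inequality with $q>1$ implies one with a smaller exponent. We may
thus assume that $sp>q$. For $r>0$, let
\[
dJ_r=\chi_{\{0<d(x,y)<r\}}\,\frac{d\mu(x)\,d\mu(y)}{\mu(B(x,r))}\,.
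\]
By the doubling condition,
\begin{equation}\label{e.scales}
J\simeq\int_0^\infty J_r\,\frac{dr}{r^{1+sp}}\,.
\end{equation}
The $J_r$-energy of a function in $\Lip(X)$ is $O(\min\{1,r^p\})$, so $J$ is a jump
measure.

We first claim that, for a Borel set $E$, a ball $B$ of radius $2R$, and
$0<r\le R$,
\begin{equation}\label{e.cut}
\min\{\mu(B\cap E),\mu(B\setminus E)\}
\le C\Big(\frac Rr\Big)^q\int_{\sigma B\times X}|\chi_E(x)-\chi_E(y)|\,dJ_r\,.
\end{equation}
Let $B_i$ be the balls of radius $r/5$ centered at the points of a maximal
$r/5$-separated set. Let $(\varphi_i)$ be a partition of unity by
$C/r$-Lipschitz functions that vanish outside $2B_i$, and put
$f=\sum_i(\chi_E)_{B_i}\varphi_i$. Denote by $g(x)\le1$ the mean of
$|\chi_E-\chi_E(x)|$ over $B(x,r)$. If $x$ is in the support of $\varphi_i$, then
$|(\chi_E)_{B_i}-\chi_E(x)|\le Cg(x)$. Hence $|f-\chi_E|+r\lip f\le Cg$. The
left-hand side of \eqref{e.cut} is at most $2^q\int_B|\chi_E-f_B|^q\,d\mu$. By
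\eqref{e.PI}, this is at most $C(R/r)^q\int_{\sigma B}g\,d\mu$, which proves the
claim.

We now verify condition (2) of Theorem~\ref{t.general}. Fix $u\in\Lip(X)$ with
$0\le u\le1$. For $A\subset X$, let $\E_r[A]$, $\D_r[A]$ and $\Rm_r[A]$ be the
quantities in \eqref{e.split}, computed for the restriction of $J_r$ to
$A\times X$. Let $L\ge1$, let $B$ be a ball of radius $2R$, and put
\[
m_B=\min\big\{\mu(B\cap\{u=0\}),\,\mu(B\cap\{u=1\})\big\}\,.
\]
We show that
\begin{equation}\label{e.ball}
m_B\le CL^q\big(\E_{R/L}[\sigma B]+\Rm_{4\sigma R}[\sigma B]\big)\,.
\end{equation}
Let $U=\{1/4<u<3/4\}$ and $U'=\{1/3<u<2/3\}$. Suppose first that
$\mu(\sigma B\cap U)\ge\mu(\sigma B)/2$. Then the pairs with $x\in B\cap\{u=1\}$ and
$y\in\sigma B\cap U$ give $m_B\le C\,\Rm_{4\sigma R}[\sigma B]$.

Otherwise, the pairs with $x\in\sigma B\cap U'$ and $y\in\sigma B\setminus U$ give
$\mu(\sigma B\cap U')\le C\,\Rm_{4\sigma R}[\sigma B]$. Apply \eqref{e.cut} with
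$E=\{u>1/2\}$ and $r=R/L$. If $\chi_E(x)\ne\chi_E(y)$, then either $x\in U'$ or
$|u(x)-u(y)|\ge1/6$. Thus
\[
m_B\le CL^q\big(\mu(\sigma B\cap U')+6^p\,\E_{R/L}[\sigma B]\big)\,,
\]
and \eqref{e.ball} follows in this case too.

By the doubling condition, $\D_R[\frac12B]\le Cm_B$. We sum \eqref{e.ball} over
balls centered at the points of a maximal $R$-separated set. The balls $\frac12B$
cover $X$ and the balls $\sigma B$ have bounded overlap, so
\[
\D_R[X]\le CL^q\big(\E_{R/L}[X]+\Rm_{4\sigma R}[X]\big)\,.
\]
Integrating against $R^{-1-sp}\,dR$ and using \eqref{e.scales}, we arrive at
\[
\D(u)\le CL^{q-sp}\big(\D(u)+\Rm(u)\big)+CL^q\,\Rm(u)\,.
\]
The constant does not depend on $L$. Since $sp>q$, a large $L$ gives
$\D(u)\le C\,\Rm(u)$.
\end{proof}

\begin{remark}
The range in Theorem~\ref{t.metric} is sharp. For $sp\le1$, localization fails in
$\R^n$ by Theorem~\ref{t.main}. For $1<sp<q$, take $X=\R$ and
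$d\mu=|x|^{sp-1}\,dx$. This is a Muckenhoupt $A_q$ weight, so a $q$-Poincar\'e
inequality holds. Let $G=(0,\infty)$ and $u_k(x)=\phi(k^{-1}\log x)$ for $x>0$,
where $0\ne\phi\in C_0^\infty(\R)$. In the variable $\log x$, the kernel on
$G\times G$ is a convolution kernel comparable to $|t|^{-1-sp}$ for $|t|\le1$ and
to $e^{-sp|t|}$ for $|t|\ge1$. Hence $\E_G(u_k)\le Ck^{1-p}$. On the other hand,
the jumps from $x$ to $(-2x,-x)$ give
$\E(u_k)\ge c\int_0^\infty|u_k|^p\,dx/x\ge ck$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Azzam} J. Azzam, \emph{Accessible parts of the boundary for domains with
lower content regular complements}, Ann. Acad. Sci. Fenn. Math. 44 (2019), 889--901.

\bibitem{BBC} K. Bogdan, K. Burdzy and Z.-Q. Chen, \emph{Censored stable processes},
Probab. Theory Related Fields 127 (2003), 89--152.

\bibitem{BK} Yu. A. Brudnyi and N. Ya. Krugljak, \emph{Interpolation functors and
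interpolation spaces, Vol.~I}, North-Holland, Amsterdam, 1991.

\bibitem{BH} K.-U. Bux and S. Hepp, \emph{Comparability for quadratic forms with
space-dependent singular measures}, arXiv:2611.11553.

\bibitem{BKS} K.-U. Bux, M. Kassmann and T. Schulze, \emph{Quadratic forms and Sobolev
spaces of fractional order}, Proc. Lond. Math. Soc. 119 (2019), 841--866.

\bibitem{ChS} J. Chaker and L. Silvestre, \emph{Coercivity estimates for
integro-differential operators}, Calc. Var. Partial Differential Equations 59 (2020),
Paper No.~106.

\bibitem{CS} Z.-Q. Chen and R. Song, \emph{Hardy inequality for censored stable
processes}, Tohoku Math. J. 55 (2003), 439--450.

\bibitem{Dyda} B. Dyda, \emph{A fractional order Hardy inequality},
Illinois J. Math. 48 (2004), 575--588.

\bibitem{DLV} B. Dyda, J. Lehrb\"ack and A. V. V\"ah\"akangas, \emph{Fractional
Poincar\'e and localized Hardy inequalities on metric spaces}, arXiv:2108.07209.

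\bibitem{DV} B. Dyda and A. V. V\"ah\"akangas, \emph{A framework for fractional Hardy
inequalities}, Ann. Acad. Sci. Fenn. Math. 39 (2014), 675--689.

\bibitem{EK} S. Eriksson-Bique and J. Kline, \emph{Self-improvement of fractional Hardy
inequalities in metric measure spaces via hyperbolic fillings}, arXiv:2412.02848.

\bibitem{GL} T. Grzywny and J. Lenczewska, \emph{Hardy inequalities and nonlocal
capacity}, arXiv:2410.10001.

\bibitem{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e},
Mem. Amer. Math. Soc. 145 (2000), no.~688.

\bibitem{ILTV} L. Ihnatsyeva, J. Lehrb\"ack, H. Tuominen and A. V. V\"ah\"akangas,
\emph{Fractional Hardy inequalities and visibility of the boundary},
Studia Math. 224 (2014), 47--80; arXiv:1305.4616.

\bibitem{KW} M. Kassmann and V. Wagner, \emph{Nonlocal quadratic forms with visibility
constraint}, Math. Z. 301 (2022), 3087--3107.

\bibitem{KZ} S. Keith and X. Zhong, \emph{The Poincar\'e inequality is an open ended
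condition}, Ann. of Math. 167 (2008), 575--599.

\bibitem{LS} M. Loss and C. Sloane, \emph{Hardy inequalities for fractional integrals on
general domains}, J. Funct. Anal. 259 (2010), 1369--1379.

\bibitem{Mazya} V. Maz'ya, \emph{Sobolev spaces with applications to elliptic partial
differential equations}, 2nd ed., Springer, Heidelberg, 2011.

\bibitem{MV} P. Mironescu and J. Van Schaftingen, \emph{Lifting in compact covering
spaces for fractional Sobolev mappings}, Anal. PDE 14 (2021), 1851--1871.

\bibitem{Wagner} V. Wagner, \emph{Censored symmetric L\'evy processes},
arXiv:1608.01384.

\end{thebibliography}

\end{document}
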